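\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}[thm]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\rend}{\hfill$\blacktriangleleft$}

\title{Transience of vertex-reinforced random walks on $\Z$ and Volkov's conjecture without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk on $\Z$ is \emph{vertex-reinforced} with weight $w$ if it jumps to a neighbouring site with probability proportional to $w(k)$, where $k$ counts its earlier visits to that site. Volkov's conjecture predicts recurrence whenever $w(k)$ grows like $k^\alpha$ with $\alpha<1$, and is now known to hold for non-decreasing $w$. We show that it fails in general. If $\alpha\in(0,1/2]$ and $w(k)=k^\alpha$ for $k\ge1$, the walk is almost surely transient once the single value $w(0)$ is large enough. In the other direction, if $w$ is eventually non-decreasing and $\sum 1/w(k)^2<\infty$, then almost surely the walk is recurrent or has finite range. Among eventually non-decreasing weights with $w(k)\sim ck^\alpha$, the conjecture is therefore true exactly when $\alpha>1/2$. One step in the case $\alpha=1/2$ adapts a discounting idea of Iyer for persistent hubs in preferential attachment trees.
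\end{abstract}

\section{Introduction}

Many random systems favour whatever has often been chosen in the past, and a basic question is whether an early favourite keeps its advantage. For a random walk this is a question about recurrence: does the walker keep returning to the places it knows, or can it leave them for good? A standard model is the \emph{vertex-reinforced random walk} of Pemantle~\cite{pemantle}. It moves to a neighbouring site with probability proportional to $w(k)$, where $k$ is the number of visits already paid to that site.

On $\Z$ with a linear weight, the range of the walk is finite by a result of Pemantle and Volkov~\cite{pv}, and Tarr\`es~\cite{tarres1} showed that exactly five sites are visited infinitely often. Volkov~\cite{volkov} considered weights $w(k)=(c+o(1))k^\alpha$ and proved that the range is infinite when $\alpha<1$. The statement that the walk is then recurrent is known as \emph{Volkov's conjecture} (see~\cite{ck}). Weights that are only slightly sub-linear are studied in~\cite{bss2}.

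The first step towards the conjecture was made by Schapira~\cite{schapira}. For weights of order $k^\alpha$ with $\alpha<1/2$, he proved that the walk is either almost surely recurrent or almost surely transient, and he expected the former. Chen and Kozma~\cite{ck} and, independently, Singh~\cite{singh} proved recurrence in this range of $\alpha$ when $w$ is non-decreasing. Very recently, Qin~\cite{qin} showed that for every non-decreasing $w$ the walk is recurrent or has finite range. This settles the conjecture for non-decreasing weights and all $\alpha<1$.

These results leave a gap:
\begin{itemize}
\item The hypotheses of Volkov and of Schapira concern only the growth of $w$. The recurrence theorems require the whole sequence to be monotone.
\item Even the formula $w(k)=k^\alpha$ does not supply a positive weight $w(0)$ for unvisited sites. The recurrence theorems apply only if this value is chosen to be at most $w(1)$.
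\end{itemize}

Parts of our approach to this gap resemble a method that Iyer~\cite{iyer} used to show that, in a preferential attachment tree with attachment function $f$, one node eventually keeps the maximal degree. Each competitor has a clock, whose $k$th increment is of order $1/f(k)$. If $\sum 1/f(k)^2<\infty$, a maximal inequality bounds the probability that a latecomer gains much on an established competitor. These bounds are summed over all latecomers. When $f$ grows at most linearly, the sum is controlled by discounting at a large exponential rate.

Our competitors are the edges of $\Z$. An edge that has been crossed $k$ times has a weight of order $w(k)^2$ if its neighbours are comparable, so $\alpha=1/2$ corresponds to linear attachment. At this exponent we use the idea of discounting in the proof of Lemma~\ref{lem:tight}. For $\alpha<1/2$ a first-moment sum over competitors is enough. For $\alpha>1/2$ the clock of a much-used edge has little time left to run, and a maximal inequality shows that no latecomer is likely to escape from it.

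\subsection{Overview of our contributions and structure}
\begin{enumerate}
\item In Theorem~\ref{thm:transient} we prove that, for strictly increasing weights $(w(k))_{k\ge1}$ of order $k^\alpha$ with $\alpha\in[0,1/2]$, the walk is almost surely transient if $w(0)$ is large. This disproves Volkov's conjecture in its general form. We know of no earlier example of a transient vertex-reinforced walk on $\Z$.
\item In Theorem~\ref{thm:not-transient} we prove that, if $w$ is eventually non-decreasing and $\sum 1/w(k)^2<\infty$, the walk is almost surely recurrent or of finite range.
\item Corollary~\ref{cor:threshold} combines the two. Recurrence survives every change of finitely many weights precisely when $\alpha>1/2$.
\end{enumerate}
If monotonicity of the whole sequence is read into the conjecture, then it is true by~\cite{ck,singh,qin}. Our results show that this assumption cannot be removed from those theorems.

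The paper is organised as follows.
\begin{enumerate}
\item Section~\ref{sec:statements} defines the model. The transience result is stated in Section~\ref{sec:st-transient} and its converse in Section~\ref{sec:st-not}.
\item Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:aux} collects auxiliary results. Section~\ref{sec:pf-transient} proves Theorem~\ref{thm:transient}, using no earlier result on reinforced walks. Section~\ref{sec:pf-not} proves Theorem~\ref{thm:not-transient} and Corollary~\ref{cor:threshold}, and can be read independently of Section~\ref{sec:pf-transient}.
\end{enumerate}

\section{Description of the model and statements of results}\label{sec:statements}

Fix a \emph{weight} $w\colon\N_0\to(0,\infty)$. The walk $(X_n)_{n\in\N_0}$ starts at $X_0=0$. Its \emph{local times} are $Z_n(x):=|\{0\le m\le n\colon X_m=x\}|$, and its natural filtration is $(\F_n)_{n\in\N_0}$. It evolves according to
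\begin{equation}\label{eq:dynamics}
\PP(X_{n+1}=X_n\pm1\mid\F_n)=\frac{w(Z_n(X_n\pm1))}{w(Z_n(X_n-1))+w(Z_n(X_n+1))}.
\end{equation}
We occasionally start the walk at another site with other initial local times $Z_0$. In that case each jump adds one to the local time of the site entered, and~\eqref{eq:dynamics} is unchanged.

\begin{defn}
The walk is \emph{recurrent} if it visits every site infinitely often, and \emph{transient} if it visits every site finitely often. It has \emph{finite range} if $\sup_n|X_n|<\infty$.
\end{defn}

\subsection{Weights for which the walk is transient}\label{sec:st-transient}

The following assumption does not involve $w(0)$.

\begin{assumption}\label{ass:main}
The sequence $(w(k))_{k\ge1}$ has the following properties:
\begin{enumerate}
\item It is strictly increasing.
\item There are $\alpha\in[0,1/2]$ and $C_0\ge1$ with $C_0^{-1}k^\alpha\le w(k)\le C_0k^\alpha$ for all $k\ge1$.
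\end{enumerate}
\end{assumption}

\begin{thm}\label{thm:transient}
Suppose that $(w(k))_{k\ge1}$ satisfies Assumption~\ref{ass:main}. Then there exists $\lambda_0<\infty$ such that, whenever $w(0)\ge\lambda_0$,
\[
\PP(X_n\to+\infty)=\PP(X_n\to-\infty)=\tfrac12 .
\]
\end{thm}

\begin{rmq}
Theorem~\ref{thm:transient} shows that the transient alternative in the zero--one law of~\cite{schapira} occurs for every $\alpha\in[0,1/2)$. \rend
\end{rmq}

\begin{rmq}
The informal picture is as follows. A large $w(0)$ makes the walk travel in long straight runs. When it turns round, it enters sites that have been visited once, and there it behaves like an ordinary reinforced walk. Reinforcement pulls it back to the turning point, where a new run begins. Thus reinforcement helps the walk to escape, and the proof uses strict monotonicity for this purpose. \rend
\end{rmq}

\begin{rmq}
Besides the discounting idea of~\cite{iyer} at $\alpha=1/2$, the proof borrows the following. Martingales built from electrical resistances go back to Davis~\cite{davis}, and were used for this model in~\cite{ck,singh}. Deducing transience from a bound on the average drift per site follows Zerner's treatment of excited walks~\cite{zerner}. Lemma~\ref{lem:tight} is in the spirit of a tightness estimate for $\alpha<1/2$ in~\cite{schapira}. We need a version that is uniform in $w(0)$ and includes $\alpha=1/2$, and we prove it differently. \rend
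\end{rmq}

\subsection{Weights for which the walk is not transient}\label{sec:st-not}

\begin{thm}\label{thm:not-transient}
Suppose that $w$ is eventually non-decreasing and that
\begin{equation}\label{eq:square}
\sum_{k=0}^\infty\frac1{w(k)^2}<\infty .
\end{equation}
Then, almost surely, the walk is recurrent or has finite range.
\end{thm}

\begin{rmq}
For non-decreasing $w$ this is contained in Qin's theorem, which our proof uses. The new step is to show that, under~\eqref{eq:square}, the irregular part of $w$ eventually stops pushing the walk outwards. \rend
\end{rmq}

\begin{cor}\label{cor:threshold}
For $\alpha\in[0,1)$, the following are equivalent:
\begin{enumerate}
\item The walk is almost surely recurrent for every eventually non-decreasing $w$ such that $w(k)/k^\alpha$ has a limit in $(0,\infty)$.
\item $\alpha>1/2$.
\end{enumerate}
\end{cor}

\begin{ex}
Let $\alpha\in(0,1)$, let $w(k)=k^\alpha$ for $k\ge1$, and let $w(0)=\lambda$. For $\lambda\le1$ the walk is recurrent by~\cite{volkov,qin}. If $\alpha\le1/2$, it is transient for all large $\lambda$. If $\alpha>1/2$, it is recurrent for every $\lambda>0$. \rend
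\end{ex}

\begin{rmq}
We leave three questions open. For $\alpha>1/2$, we do not treat weights that fail to be eventually monotone. For $\alpha\le1/2$, we do not prove that a single critical value of $w(0)$ separates the two behaviours. We also do not decide whether the transient walk has non-zero speed. \rend
\end{rmq}

\section{Proofs of results}\label{sec:proofs}

\subsection{Some auxiliary lemmata}\label{sec:aux}

The first two results are quoted from the literature and are used only in Section~\ref{sec:pf-not}.

\begin{lem}[Qin~\cite{qin}]\label{lem:qin}
Consider the walk with a non-decreasing weight $\N_0\to(0,\infty)$, started at any site with any bounded initial local times. Either it is almost surely recurrent, or it almost surely has finite range.
\end{lem}

\begin{lem}[Volkov~\cite{volkov}]\label{lem:volkov}
If $w(k)=(c+o(1))k^\alpha$ with $c>0$ and $\alpha\in(0,1)$, then almost surely the range of the walk is infinite.
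\end{lem}

The next statement is immediate from L\'evy's zero--one law.

\begin{lem}\label{lem:levy}
Let $A$ be an event determined by the walk, let $c>0$, and let $S_j\to\infty$ be stopping times. Almost surely, if $\PP(A\mid\F_{S_j})\ge c$ for infinitely many $j$, then $A$ occurs.
\end{lem}

We also need the discrete Hardy--Littlewood inequality in the following form.

\begin{lem}\label{lem:cover}
Let $D\colon\Z\to[0,\infty)$ have finite support, and let $K>0$. There are at most $5K\sum_yD(y)$ integers $x$ such that $\sum_{|y-x|\le j}D(y)>j/K$ for some $j\ge1$.
\end{lem}

\begin{proof}
There are finitely many such $x$. For each, fix a corresponding interval $[x-j,x+j]$. Go through these intervals in order of decreasing length, keeping each one that is disjoint from those already kept. Every $x$ is then within distance $2j$ of the centre of a kept interval of some radius $j$. So the number of such $x$ is at most the sum of $4j+1\le5j$ over the kept intervals, and this sum is at most $5K\sum_yD(y)$.
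\end{proof}

\subsection{Proof of Theorem~\ref{thm:transient}}\label{sec:pf-transient}

Assumption~\ref{ass:main} is in force throughout this section. Multiplying $w$ by a constant does not change the walk, so we assume that $w(1)=1$. We write $\lambda:=w(0)$ and assume that $\lambda\ge1$. The constants $c,C>0$ may change from line to line, and depend only on $(w(k))_{k\ge1}$.

For $R\in\N$, let $\tau_R:=\inf\{n\colon|X_n|=R\}$, and let $B_R$ be the number of edges crossed at least twice by time $\tau_R$. We first deduce the theorem from the following proposition, whose proof occupies the remainder of the section.

\begin{prop}\label{prop:few}
Almost surely, $\tau_R<\infty$ for all $R$. Moreover, there exists $\lambda_0$ such that, for all $\lambda\ge\lambda_0$ and all $n_0\in\N_0$,
\[
\limsup_{R\to\infty}\frac1R\,\E[B_R\mid\F_{n_0}]\le\frac1{10}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:transient}]
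Let $\lambda\ge\lambda_0$. Call $y\ne0$ a \emph{passage site} if the first jump out of $y$ leads away from the origin. For $j\ge1$, let $q_j$ be the probability, given $X_1=1$, that the walk visits $j$ before it returns to $0$. The $q_j$ decrease to a limit $q$.

Just after the first jump out of a passage site $y>0$, the sites $y$ and $y+1$ have local time one, and all sites further right are unvisited. Until it returns to $y$, the walk therefore evolves as a translate of the walk given $X_1=1$, run until its return to $0$. The same holds for $y<0$ after a reflection.

Let $V_R$ be the number of sites strictly between $0$ and $X_{\tau_R}$ that have been visited exactly once by time $\tau_R$. All of them are passage sites. A site strictly between $0$ and $X_{\tau_R}$ is counted unless one of its two edges has been crossed twice, so
\begin{equation}\label{eq:once}
V_R\ge R-1-2B_R .
\end{equation}
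By the previous paragraph, a site $y$ with $0<|y|<R$ is counted with probability at most $q_{R-|y|}$. Hence $\E V_R\le2\sum_{j<R}q_j$. Proposition~\ref{prop:few} with $n_0=0$ and~\eqref{eq:once} now give $q\ge2/5$.

For any $n_0$, Markov's inequality gives $\PP(B_R<R/4\mid\F_{n_0})\ge1/2$ for all large $R$. So, with conditional probability at least $1/2$, we have $B_R<R/4$ for infinitely many $R$. By~\eqref{eq:once}, there are then infinitely many passage sites. Lemma~\ref{lem:levy} shows that this happens almost surely.

Let $S_1<S_2<\cdots$ be the times just after the first jumps out of passage sites. Let $E_j$ be the event that the $j$th passage site is not visited after time $S_j$. Then $\PP(E_j\mid\F_{S_j})\ge q$. Applying Lemma~\ref{lem:levy} to $\bigcup_{j\ge m}E_j$ for each $m$, we find that infinitely many $E_j$ occur almost surely. Hence $X_n\to+\infty$ or $X_n\to-\infty$, and by symmetry the two events are equally likely.
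\end{proof}

\subsubsection{Edge clocks and the proof of Proposition~\ref{prop:few}}

For the rest of Section~\ref{sec:pf-transient} we fix $n_0$ and the first $n_0$ steps of the walk, and $\PP$ and $\E$ are conditional on these steps. We take $R>n_0$, write $\tau:=\tau_R$, and stop the walk at time $\tau$.

We refer to $\{x,x+1\}$ as \emph{edge $x$}. The \emph{resistance} of the step from time $m$ to time $m+1$ is
\[
\frac1{w(Z_m(X_m))\,w(Z_m(X_{m+1}))}\le1 .
\]
Let $r_0(x),r_1(x),\dots$ be the resistances of the successive crossings of edge $x$, with $r_i(x):=0$ if the crossing does not take place. Let $N_n(x)$ be the number of crossings completed by time $n$, and let $\sigma_x:=\inf\{n\colon N_n(x)=2\}$. We set
\[
H_n(x):=1+N_n(x),\qquad H^*_n(x):=\max_{|y-x|\le1}H_n(y),\qquad \rho(x):=\max\{r_0(x),r_1(x)\}.
\]
The \emph{clock} of edge $x$ is
\[
T_n(x):=\sum_{i<N_n(x)}r_i(x).
\]
Let $\Delta_n(x)$ be the same sum with the leftward crossings counted negatively.

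\begin{lem}\label{lem:path}
The following hold for every edge $x$ and every time $n$:
\begin{enumerate}
\item\label{it:mono} We have $r_0(x)\le1/\lambda$ and $r_1(x)\ge r_2(x)\ge\cdots$. Moreover $r_i(x)\le w(\lceil i/2\rceil)^{-2}$ for $i\ge1$, and $|\Delta_n(x)|\le\rho(x)\le1$.
\item\label{it:lower} Both $Z_n(x)$ and $Z_n(x+1)$ are at most $H_n^*(x)$. Hence a crossing of edge $x$ from time $n$ to time $n+1$, other than the first, has resistance at least $w(H_n^*(x))^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
At the first crossing one endpoint is unvisited. After $i\ge1$ crossings both endpoints have local time at least $\lceil i/2\rceil$, and $w$ is increasing on $\N$. Crossings alternate in direction, so $\pm\Delta_n(x)$ equals $r_0(x)$ minus a partial sum of $r_1(x)-r_2(x)+\cdots$, unless it is zero. Such a partial sum lies in $[0,r_1(x)]$. This proves Item~\ref{it:mono}.

Counting arrivals at and departures from a site $y$ gives $2Z_n(y)\le2+N_n(y-1)+N_n(y)$. This proves Item~\ref{it:lower}.
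\end{proof}

For a site $y$, let $M_n(y)$ be the total resistance of the jumps from $y$ to $y+1$, minus that of the jumps from $y$ to $y-1$, completed by time $n$. By~\eqref{eq:dynamics}, $(M_n(y))_{n\ge n_0}$ is a martingale. The clocks of the two edges at $y$ differ by
\begin{equation}\label{eq:difference}
d_n(y):=T_n(y)-T_n(y-1)=2M_n(y)-\Delta_n(y)-\Delta_n(y-1).
\end{equation}
Each step contributes to only one martingale, so
\begin{equation}\label{eq:initial}
\sum_y\max_{n\le n_0}|M_n(y)|\le n_0,\qquad M_{n_0}(y)=0\quad\text{for }|y|\ge n_0 .
\end{equation}
When $\tau<\infty$, we define the \emph{gain} of edge $x$ by
\[
G(x):=r_1(x)-r_2(x)+r_3(x)-\cdots\ge0 .
\]
For $\ell\in\N$, let
\[
\gamma(\ell):=\frac1{w(\ell)}\min_{1\le k\le\ell}\Big(\frac1{w(k)}-\frac1{w(k+1)}\Big).
\]
This is positive because $w$ is strictly increasing on $\N$, and it does not depend on $\lambda$.

\begin{lem}\label{lem:gain}
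We have the following:
\begin{enumerate}
\item\label{it:stop} Almost surely $\tau<\infty$. For every stopping time $\sigma$ with $n_0\le\sigma\le\tau$, we have $|\E d_\sigma(y)|\le2+2|M_{n_0}(y)|$.
\item\label{it:budget} We have $\sum_x\E G(x)\le2R/\lambda+n_0$.
\item\label{it:cost} If edge $x$ is crossed twice, and both endpoints have local time at most $\ell$ when the second crossing begins, then $G(x)\ge\gamma(\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
For deterministic times $n\ge n_0$, the bound on $|\E d_n(y)|$ follows from~\eqref{eq:difference} and Lemma~\ref{lem:path}. Since $T_n(R)=0$, summing over $y$ gives $\E T_n(x)\le4R+2n_0$ for $-R\le x<R$. By monotone convergence, the total resistance of all steps before $\tau$ is integrable. The step from time $m$ has resistance at least $\max\{\lambda,w(m+1)\}^{-2}$, and these numbers are not summable because $\alpha\le1/2$. Hence $\tau<\infty$ almost surely. The martingales are dominated by the total resistance, so optional stopping applies. This proves Item~\ref{it:stop}.

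For $x\ge0$ the first crossing of edge $x$ is rightward, so $\Delta_\tau(x)=r_0(x)-G(x)$. The sum $\sum_{y=1}^RM_\tau(y)$ accounts for all crossings of the edges $0,\dots,R-1$, except the rightward crossings of edge $0$. Therefore
\[
\sum_{y=1}^RM_\tau(y)\le\sum_{x=0}^{R-1}\Delta_\tau(x)\le\frac R\lambda-\sum_{x=0}^{R-1}G(x).
\]
By reflection, $-\sum_{y=-R}^{-1}M_\tau(y)\le R/\lambda-\sum_{x=-R}^{-1}G(x)$. Taking expectations and using~\eqref{eq:initial} gives Item~\ref{it:budget}.

Finally, suppose that the second crossing leaves a site of local time $k'$ and enters a site of local time $k$, where $1\le k,k'\le\ell$. Then $r_1(x)=1/(w(k)w(k'))$ and $r_2(x)\le1/(w(k+1)w(k'))$. Hence $G(x)\ge r_1(x)-r_2(x)\ge\gamma(\ell)$.
\end{proof}

By Items~\ref{it:budget} and~\ref{it:cost}, few edges can be crossed for the second time while the local times at their endpoints are small. The next lemma deals with the remaining edges.

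\begin{lem}\label{lem:tight}
For every $\eps>0$ there exist $\ell\in\N$ and $\lambda_1\ge1$, not depending on $n_0$ or the initial steps, such that for all $\lambda\ge\lambda_1$,
\[
\limsup_{R\to\infty}\frac1R\sum_x\PP\big(\sigma_x\le\tau,\ H^*_{\sigma_x}(x)>\ell\big)\le\eps .
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
The first assertion is Item~\ref{it:stop} of Lemma~\ref{lem:gain}. For the second, take $\ell$ and $\lambda_1$ from Lemma~\ref{lem:tight} with $\eps=1/20$. Lemmas~\ref{lem:path} and~\ref{lem:gain} give
\[
\E B_R\le\sum_x\PP\big(\sigma_x\le\tau,\ H^*_{\sigma_x}(x)>\ell\big)+\frac{2R/\lambda+n_0}{\gamma(\ell)} .
\]
So we may take $\lambda_0:=\max\{\lambda_1,40/\gamma(\ell)\}$.
\end{proof}

It remains to prove Lemma~\ref{lem:tight}. Only the $2R$ edges $-R\le x<R$ contribute to the sum, and we may ignore the $4n_0+1$ edges with $|x|\le2n_0$. We call the other edges \emph{remote}.

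\subsubsection{Proof of Lemma~\ref{lem:tight} for $\alpha<1/2$}

\begin{proof}
Let $x$ be remote, and let $\sigma:=\min\{\sigma_x,\tau\}$. Then $\sigma>n_0$ and $T_\sigma(x)\le2$. For any edge $y$, the difference $T_\sigma(y)-T_\sigma(x)$ is, up to sign, the sum of $d_\sigma(s)$ over the $|y-x|$ sites $s$ with $\min\{x,y\}<s\le\max\{x,y\}$. If one of these sites has $|s|<n_0$, then $|y-x|>n_0$. Item~\ref{it:stop} of Lemma~\ref{lem:gain} and~\eqref{eq:initial} therefore give
\begin{equation}\label{eq:first-moment}
\E T_\sigma(y)\le2+4|y-x| .
\end{equation}

Suppose that $H^*_\sigma(x)>\ell$, where $\ell\ge8$. Let $y$ maximise $H_\sigma(y)2^{-|y-x|}$. Then
\[
H_\sigma(y)\ge\ell\,2^{|y-x|-1}\ge4\qquad\text{and}\qquad H_\sigma^*(y)\le2H_\sigma(y).
\]
Apply Item~\ref{it:lower} of Lemma~\ref{lem:path} to the $H_\sigma(y)-2$ crossings of edge $y$ after the first. This yields
\[
T_\sigma(y)\ge\frac{H_\sigma(y)-2}{w(2H_\sigma(y))^2}\ge c\big(\ell\,2^{|y-x|}\big)^{1-2\alpha}.
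\]
We now sum over all possible competitors $y$. By Markov's inequality and~\eqref{eq:first-moment},
\[
\PP(H_\sigma^*(x)>\ell)\le\sum_{y\in\Z}\frac{C(1+|y-x|)}{(\ell\,2^{|y-x|})^{1-2\alpha}}\le C\ell^{2\alpha-1}.
\]
The lemma follows with $\lambda_1=1$ and $\ell$ large.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:tight} for $\alpha=1/2$}

The last sum diverges when $\alpha=1/2$. Instead, we show that neighbouring clocks stay close, and then discount the growth of each edge by its clock. By Item~\ref{it:mono} of Lemma~\ref{lem:path},
\begin{equation}\label{eq:decay}
r_i(y)\le\min\{\rho(y),\,2C_0^2/i\}\qquad\text{for }i\ge1 .
\end{equation}
We fix the discount rate $K:=100C_0^2$, and set $D(y):=\max_{n\le\tau}|d_n(y)|$.

Let $b\in\N$, and let $x$ be a remote edge. For each site $y$, define
\[
b_y:=b\,2^{|y-x|},\qquad\theta_y:=\inf\{n\colon N_n(y-1)\ge b_y\text{ and }N_n(y)\ge b_y\}.
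\]
We call $x$ \emph{good} if both of the following hold:
\begin{enumerate}
\item[(I)] For all $j\ge1$, we have $\sum_{|y-x|\le j}D(y)\le j/K$.
\item[(II)] For all sites $y$ and all $n$ with $\theta_y\le n\le\tau$, we have $|d_n(y)-d_{\theta_y}(y)|\le1/K$.
\end{enumerate}

\begin{clm}\label{clm:D}
We have $\limsup_{R\to\infty}R^{-1}\sum_y\E D(y)\le\kappa(\lambda)$, where $\kappa$ depends only on $(w(k))_{k\ge1}$ and $\kappa(\lambda)\to0$ as $\lambda\to\infty$.
\end{clm}

\begin{clm}\label{clm:late}
For each remote $x$, condition \textup{(II)} fails with probability at most $C/b$.
\end{clm}

\begin{clm}\label{clm:discount}
If $x$ is good and $\sigma_x\le\tau$, then $H^*_{\sigma_x}(x)\le32b\,e^{2K+2}$.
\end{clm}

\begin{proof}[Proof of Lemma~\ref{lem:tight} for $\alpha=1/2$]
By Lemma~\ref{lem:cover}, condition (I) fails for at most $5K\sum_yD(y)$ edges. With $\ell:=\lceil32b\,e^{2K+2}\rceil$, the three claims bound the upper limit in the lemma by $5K\kappa(\lambda)+2C/b$. This is at most $\eps$ when $b$ and $\lambda$ are large.
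\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:D}]
Let $\delta>0$. If $r_1(y)>\delta$, then both endpoints of edge $y$ have local time at most $\ell_\delta:=\lceil C_0^2/\delta^2\rceil$ when its second crossing begins. Item~\ref{it:cost} of Lemma~\ref{lem:gain} gives
\[
\E\rho(y)\le\frac1\lambda+\delta+\frac{\E G(y)}{\gamma(\ell_\delta)} .
\]
By Item~\ref{it:budget} of the same lemma,
\begin{equation}\label{eq:rho}
\limsup_{R\to\infty}\frac1R\sum_y\E\rho(y)\le\kappa_0(\lambda):=\inf_{\delta>0}\Big(\frac2\lambda+2\delta+\frac2{\lambda\gamma(\ell_\delta)}\Big),
\end{equation}
and $\kappa_0(\lambda)\to0$ as $\lambda\to\infty$.

Splitting the sum at $i=2C_0^2/\rho(y)$, we see from~\eqref{eq:decay} that $\sum_{i\ge0}r_i(y)^2\le C\rho(y)$. Doob's $L^2$ inequality then gives
\[
\E\max_{n_0\le n\le\tau}\big(M_n(y)-M_{n_0}(y)\big)^2\le C\,\E[\rho(y)+\rho(y-1)] .
\]
Now $D(y)=0$ for $|y|>R$. Hence~\eqref{eq:difference},~\eqref{eq:initial} and the Cauchy--Schwarz inequality yield
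\[
\sum_y\E D(y)\le2n_0+C\Big(R\sum_y\E\rho(y)\Big)^{1/2}+2\sum_y\E\rho(y).
\]
By~\eqref{eq:rho}, we may take $\kappa=C\sqrt{\kappa_0}+2\kappa_0$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:late}]
First, $\theta_y>n_0$ for every $y$. Indeed, if $|y|>n_0$ then $y$ is unvisited at time $n_0$. If $|y|\le n_0$, then $b_y>n_0$ because $x$ is remote.

After time $\theta_y$, all crossings of the edges $y-1$ and $y$ have index $i\ge b_y$. By~\eqref{eq:decay}, the squares of their resistances sum to at most $C/b_y$. Also, $\Delta_n(y)$ and $\Delta_n(y-1)$ change by at most $C/b_y$ after time $\theta_y$, since these changes are alternating sums of non-increasing terms. By~\eqref{eq:difference} and Doob's inequality,
\[
\PP\Big(\theta_y\le\tau,\ \max_{\theta_y\le n\le\tau}|d_n(y)-d_{\theta_y}(y)|>\frac1K\Big)\le\frac{CK^2}{b_y} .
\]
Summing over $y\in\Z$ proves the claim.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:discount}]
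This argument is deterministic. Define offsets $\varphi(y)$ by $\varphi(x):=0$ and
\[
\varphi(y)-\varphi(y-1):=\begin{cases}d_{\theta_y}(y)&\text{if }\theta_y\le\tau,\\0&\text{otherwise.}\end{cases}
\]
By (I), we have $K|\varphi(y)|\le|y-x|$. For $n\le\tau$, consider the discounted sizes
\[
\Psi_n(y):=H_n(y)\,e^{-K(T_n(y)-\varphi(y))}\,8^{-|y-x|}.
\]
Since $e<4$, we have $\Psi_n(y)\le H_n(y)2^{-|y-x|}$. We will show that
\begin{equation}\label{eq:max-principle}
\Psi_n(y)\le4b\qquad\text{for all }n\le\tau\text{ and }y\in\Z .
\end{equation}

Suppose not. Only finitely many edges are crossed, so $\Psi$ attains its maximum. Choose a maximiser $(n,y)$ with $n$ minimal. Then
\begin{equation}\label{eq:high}
H_n(y)>4b\,2^{|y-x|}.
\end{equation}
In particular $n\ge1$, and $\Psi_n(y)>\Psi_{n-1}(y)$. So the step from time $n-1$ to time $n$ crosses edge $y$, and by~\eqref{eq:high} it is not the first crossing. Let $r$ be its resistance, and let $h:=H_{n-1}(y)$. The increase of $\Psi$ means that $1+1/h>e^{Kr}$, so $Kr<1/h$. On the other hand, $r\ge1/(C_0^2H^*_{n-1}(y))$ by Item~\ref{it:lower} of Lemma~\ref{lem:path}. Hence $H^*_{n-1}(y)>100h$, and some $y'\in\{y-1,y+1\}$ satisfies
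\[
H_{n-1}(y')>100h\ge50H_n(y).
\]

Let $s$ be the site shared by the edges $y$ and $y'$. By~\eqref{eq:high}, both edges have been crossed at least $2b\,2^{|y-x|}\ge b_s$ times by time $n-1$. Thus $\theta_s\le n-1$, and (II) gives
\[
T_{n-1}(y')-\varphi(y')\le T_{n-1}(y)-\varphi(y)+\frac1K\le T_n(y)-\varphi(y)+\frac1K .
\]
Therefore $\Psi_{n-1}(y')\ge\frac{50}{8e}\Psi_n(y)>\Psi_n(y)$, which contradicts maximality. This proves~\eqref{eq:max-principle}.

Finally, let $|y-x|\le1$. Since $T_{\sigma_x}(x)\le2$, condition (I) gives $T_{\sigma_x}(y)\le2+1/K$. Substituting this and $K|\varphi(y)|\le1$ into~\eqref{eq:max-principle} yields $H_{\sigma_x}(y)\le32b\,e^{2K+2}$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:not-transient} and Corollary~\ref{cor:threshold}}\label{sec:pf-not}

Suppose that $w$ satisfies the hypotheses of Theorem~\ref{thm:not-transient}. Then $w(k)\to\infty$, so we can fix $L\ge1$ such that $w$ is non-decreasing on $[L,\infty)$ and $w(k)\le w(L)$ for all $k\le L$. Set
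\[
\bar w(k):=w(\max\{k,L\}).
\]
The weight $\bar w$ is non-decreasing, satisfies $\bar w\ge w$, and agrees with $w$ on $[L,\infty)$. We say that a site $y\ge1$ \emph{breaks away} if the walk jumps from $y$ to $y+1$ at a time when the local time of $y$ is less than $L$.

We use two lemmas. The first plays the role of the statement in~\cite{iyer} that only finitely many individuals catch up with all their ancestors.

\begin{lem}\label{lem:break}
Almost surely, only finitely many sites break away.
\end{lem}

\begin{lem}\label{lem:compare}
Let $a\le x_0$ be integers. Start the walk at $x_0$ with finitely supported local times $z$, where $z(x_0)\ge1$. Let $\mathcal E$ be the event that $\sup_nX_n=\infty$ and, for all $n$,
\begin{equation}\label{eq:regular}
X_n\ge a,\qquad\text{and}\qquad Z_n(X_n-1)\ge L\ \text{ whenever }X_n>a .
\end{equation}
Then $\PP(\mathcal E)=0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:not-transient}]
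A walk that is unbounded in both directions is recurrent. By symmetry, it is therefore enough to show that
\[
A:=\Big\{\inf_nX_n>-\infty,\ \sup_nX_n=\infty\Big\}
\]
has probability zero. By Lemma~\ref{lem:break}, there is almost surely a $y_0\ge1$ such that no site $y\ge y_0$ breaks away. Then $Z_n(X_n-1)\ge L$ whenever $X_n>y_0$.

We claim that, on $A$, there is an $a\in\Z$ for which~\eqref{eq:regular} holds for all large $n$. If $X_n\to\infty$, take $a=y_0$. Otherwise take $a=\liminf_nX_n$, which is finite. In this case every site from $a$ onwards is visited infinitely often, so eventually all sites in $[a,y_0]$ have local time at least $L$. This proves the claim.

There are countably many choices of $a$ and of a finite initial path. For each of them, Lemma~\ref{lem:compare} shows that the walk almost surely does not continue in such a way that~\eqref{eq:regular} always holds and $\sup_nX_n=\infty$. Hence $\PP(A)=0$.
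\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If $\alpha>1/2$, then~\eqref{eq:square} holds, and recurrence follows from Theorem~\ref{thm:not-transient} and Lemma~\ref{lem:volkov}. If $\alpha\le1/2$, Theorem~\ref{thm:transient} provides a transient example. For $k\ge1$, take $w(k)=k^\alpha$ when $\alpha>0$, and $w(k)=2-1/k$ when $\alpha=0$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:break}}

\begin{proof}
By~\eqref{eq:square}, we can choose $k_0\ge L$ such that
\[
s:=\sum_{k\ge k_0}\frac1{w(k)^2}\le\frac1{2w(0)w(L)} .
\]
Fix $x\ge1$. Let $\zeta$ be the time of the $k_0$th visit to $x$ if this precedes the first visit to $x+1$, and let $\zeta:=\infty$ otherwise. On $\{\zeta<\infty\}$, define for $n\ge\zeta$
\[
U_n:=s+\sum_{m=\zeta}^{n-1}\frac{(X_{m+1}-X_m)\,\one\{X_m\ge x\}}{\bar w(Z_m(X_m))\,w(Z_m(X_{m+1}))} .
\]
By~\eqref{eq:dynamics}, this is a martingale. Let $\beta$ be the time just after the first jump by which a site $y\ge x$ breaks away. For $\zeta\le n\le\beta$, we group the terms of $U_n$ by edges.
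\begin{enumerate}
\item[(I)] The edge $\{x-1,x\}$ contributes only through its leftward crossings, from the $k_0$th onwards. At the $k$th leftward crossing, both endpoints have local time at least $k$. The total contribution is therefore at least $-s$.
\item[(II)] For $y\ge x$, pair each leftward crossing of $\{y,y+1\}$, made from time $m'$, with the preceding rightward crossing, made from time $m$. Since $m'<\beta$, the site $y$ has not broken away, so $Z_{m'}(y)=Z_m(y)\ge L$. The pair contributes
\[
\frac1{w(Z_m(y))}\Big(\frac1{w(Z_m(y+1))}-\frac1{\bar w(Z_{m'}(y+1))}\Big)\ge0 .
\]
Unpaired crossings are rightward and contribute positively. If $\beta<\infty$, the jump ending at time $\beta$ is unpaired and contributes $1/(w(L)w(0))$.
\end{enumerate}
Thus $U$ is non-negative up to time $\beta$, and $U_\beta\ge1/(w(0)w(L))$ if $\beta<\infty$. The maximal inequality now bounds the probability that any of the latecomers breaks away:
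\[
\PP(\beta<\infty\mid\F_\zeta)\le s\,w(0)w(L)\le\tfrac12\qquad\text{on }\{\zeta<\infty\}.
\]

Let $t_x$ be the hitting time of $x$, and let $p:=\min w/(\min w+w(0))>0$. As long as $x+1$ is unvisited, each jump from $x$ goes left with conditional probability at least $p$. So, given $\F_{t_x}$, with probability at least $p^{k_0-1}$ none of the first $k_0-1$ jumps from $x$ goes right. In that case, either $\zeta<\infty$ or $x+1$ is never visited. Hence, on $\{t_x<\infty\}$,
\[
\PP(\text{no site }y\ge x\text{ breaks away}\mid\F_{t_x})\ge p^{k_0-1}/2 .
\]
Lemma~\ref{lem:levy} gives the result on the event that every $t_x$ is finite. Off this event the result is trivial.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:compare}}

We compare the walk with the walk of weight $\bar w$. The construction by independent exponential waiting times is due to Rubin (see~\cite{davis}). Its monotonicity for this model is due to Tarr\`es~\cite{tarres2}; see also~\cite{bss1}, and~\cite{hs} for the combinatorial side. We give the argument in full, because our two walks have different weights and one of them is not monotone.

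\begin{proof}
Let $\xi_k^\pm(y)$, for $k\ge1$ and $y\in\Z$, be independent exponential variables of mean one. A walk is \emph{in state $(i,j)$ at $y$} if it is at $y$ and has so far jumped from $y$ exactly $i$ times to the right and $j$ times to the left. Let $z_k^\pm(y)$ be the local time of $y\pm1$ at a moment when the walk is at $y$ and has made exactly $k-1$ jumps from $y$ to $y\pm1$. This value is the same at all such moments. Set
\[
\Lambda_i^\pm(y):=\sum_{k=1}^i\frac{\xi_k^\pm(y)}{w(z_k^\pm(y))} .
\]
From state $(i,j)$ at $y$, let $X$ jump right if $\Lambda^+_{i+1}(y)<\Lambda^-_{j+1}(y)$, and left otherwise. By lack of memory, $X$ has the dynamics~\eqref{eq:dynamics}.

Construct $Y$ in the same way, from the same $x_0$ and $z$, with weight $\bar w$. Denote its quantities by $\bar z_k^\pm$ and $\bar\Lambda_i^\pm$. We use the same exponential variables, except that for $Y$ we multiply $\xi_1^-(a)$ by $\bar w(z(a-1))/w(z(a-1))$. This ensures that $\bar\Lambda_1^-(a)=\Lambda_1^-(a)$ once both are defined. Rescaling one variable replaces the law of the family by an equivalent law. So, by Lemma~\ref{lem:qin}, $Y$ is almost surely recurrent or of finite range. It therefore suffices to show that, on $\mathcal E$, the walk $Y$ is unbounded and never visits $a-1$.

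A \emph{conflict} is a site and a state from which $X$ jumps right and $Y$ jumps left. We use the following observation. Suppose that both walks make at least $t$ jumps from $y$, and that $X$ has more rightward jumps than $Y$ among the first $t$. Then one of these jumps is a conflict, namely the first at which $X$ takes the lead.

\begin{clm}\label{clm:conflict}
On $\mathcal E$ there is no conflict.
\end{clm}

Assume the claim, and work on $\mathcal E$. Fix $R>x_0$. Let $i(y)$ and $j(y)$ be the numbers of rightward and leftward jumps made by $X$ from $y$ before it hits $R$. Then $j(a)=j(R)=0$, and
\[
i(y)=j(y+1)+\one\{x_0\le y\}\qquad\text{for }a\le y<R .
\]
We show that $Y$ makes at most $j(y)$ leftward jumps from each $y$ before it hits $R$. Otherwise, consider the first jump that violates this bound. It is made from a site $y\in[a,R)$, in some state $(i',j(y))$. Counting the crossings of $\{y,y+1\}$ by $Y$ gives
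\[
i'\le j(y+1)-\one\{x_0>y\}=i(y)-1 .
\]
So $X$ makes at least $t:=i'+j(y)+1$ jumps from $y$ before it hits $R$. At most $j(y)$ of the first $t$ go left, compared with $j(y)+1$ for $Y$. The observation yields a conflict, contradicting the claim.

Hence, before hitting $R$, the walk $Y$ stays in $[a,R)$ and makes finitely many leftward jumps. It therefore hits $R$ without visiting $a-1$. Since $R$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:conflict}]
Suppose that there is a conflict, and choose the one that $X$ meets first. Let it be at the site $y\ge a$, in state $(i,j)$.

Fix $k\le i+1$. For each walk, consider the first moment at which it is at $y$ and has made $k-1$ rightward jumps from $y$. By then, each walk has made exactly $u:=k-1+\one\{x_0>y\}$ leftward jumps from $y+1$, and its last jump from $y+1$, if there was one, went left. The local time of $y+1$ at that moment is $z(y+1)-\one\{x_0=y+1\}$ plus the total number of jumps made from $y+1$.

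Suppose that $Y$ has made $t$ jumps from $y+1$ and $X$ has made more. Among the first $t$ jumps from $y+1$, exactly $u$ go left for $Y$, and fewer than $u$ go left for $X$. The observation then gives an earlier conflict, which is impossible. Hence
\[
z_k^+(y)\le\bar z_k^+(y)\qquad\text{for }k\le i+1 .
\]

The argument at $y-1$ is the mirror image. For $k\le j+1$, at the corresponding moments both walks have made the same number of rightward jumps from $y-1$, and their last jumps from $y-1$, if any, went right. If $Y$ had made more jumps from $y-1$ than $X$, there would again be an earlier conflict. Hence
\[
z_k^-(y)\ge\bar z_k^-(y)\qquad\text{for }k\le j+1 .
\]

Since $\bar w$ is non-decreasing and $\bar w\ge w$, the first inequality gives $\bar\Lambda^+_{i+1}(y)\le\Lambda^+_{i+1}(y)$. If $y>a$, then $z_k^-(y)\ge L$ by~\eqref{eq:regular}, so $w(z_k^-(y))=\bar w(z_k^-(y))\ge\bar w(\bar z_k^-(y))$. This gives $\Lambda^-_{j+1}(y)\le\bar\Lambda^-_{j+1}(y)$. If $y=a$, then $j=0$ by~\eqref{eq:regular}, and the same inequality holds by construction. As $X$ jumps right, we obtain
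\[
\bar\Lambda^+_{i+1}(y)\le\Lambda^+_{i+1}(y)<\Lambda^-_{j+1}(y)\le\bar\Lambda^-_{j+1}(y).
\]
So $Y$ also jumps right, a contradiction.
\end{proof}

\end{document}
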